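\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\J}{{\mathfrak J}}
\newcommand{\M}{{\mathfrak M}}
\newcommand{\Inv}{{\rm Inv}(\M)}
\newcommand{\SL}{{\rm SL}}
\newcommand{\nn}{{\bf n}}
\newcommand{\tc}{{\bf t}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\pf}{\noindent{\sc Proof.} }
\newcommand{\ep}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\Large\bf Three pivots, exceptional groups,\\[2mm] and projective orbits}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Krutelevich's theorem on the projective orbits of
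$\SL_6(\Z)$, $D_6(\Z)$ and $E_7(\Z)$ in the Freudenthal modules of rank $20$,
$32$ and $56$. The reduction algorithms of the original proof, and the Smith
normal form over the octonions on which they rest, are replaced by one lemma on
division with remainder, applied three times. The argument gives a normal form
for every nonzero element, projective or not, and we show that this form is
unique.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Projective orbits of exceptional groups}

Gauss composition makes the classes of primitive binary quadratic forms of a
fixed discriminant into a group. M.~Bhargava \cite{bh} found similar laws on
several other spaces, where the part of primitive forms is played by the
\emph{projective} elements. For $\wedge^3\Z^6$ he showed that the resulting group
is trivial for every nonzero discriminant. S.~Krutelevich \cite{kr} placed this
space in a series of three, produced by the Freudenthal construction from
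$3\times3$ Hermitian matrices over the split composition rings, and proved the
following result.

\medskip
\noindent{\bf Theorem \ref{thm:main}} (Krutelevich).
{\em Let $(G_\Z,\M)$ be one of
$$
\bigl(\SL_6(\Z),\ \wedge^3\Z^6\bigr),\qquad
\bigl(D_6(\Z),\ \mbox{\rm half-spin}_\Z\bigr),\qquad
\bigl(E_7(\Z),\ V(\omega_7)_\Z\bigr).
$$
\begin{itemize}
\item[\rm(i)] Every value of the invariant quartic form (the norm) is
$\equiv0$ or $1\pmod4$.
\item[\rm(ii)] For each integer $n\equiv0$ or $1\pmod 4$, including $n=0$, the
projective elements of norm $n$ form a single $G_\Z$-orbit.
\item[\rm(iii)] If $n$ is a fundamental discriminant, all elements of norm $n$
are projective, and so they form a single $G_\Z$-orbit.
\end{itemize}}

The purpose of this paper is to give a simpler proof. It turns out to be easier
to reduce all elements at once than to follow the projective ones through a
reduction process.

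\medskip
\noindent{\bf Theorems \ref{thm:normal} and \ref{thm:unique}.}
{\em Every nonzero $G_\Z$-orbit in $\M$ contains exactly one element
$$
\bigl(a_0,\ \beta,\ \diag(a_1,a_2,a_3),\ 0\bigr),\qquad
a_0\mid a_1\mid a_2\mid a_3,\quad a_2\mid\beta,
$$
with $a_0>0$, $a_1,a_2\ge0$, and $0\le\beta<2a_1a_2/a_0$ if $a_2\ne0$.}

\medskip
Theorem \ref{thm:main} needs only the existence of this element. Both
projectivity and a fundamental norm force $a_0=a_1=a_2=1$, and then the norm
determines $\beta$ and $a_3$.

\subsection{Connection with earlier work}

Bhargava's proof for $\wedge^3\Z^6$ goes through modules over quadratic rings.
A.~Pollack \cite{po} extended the underlying parametrization to other
associative algebras of degree three. The proof in \cite{kr} is the only one we
know that covers all three cases. It starts from the Smith normal form for
Hermitian matrices over the integral split octonions, which is the main theorem
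of a separate paper \cite{k}. That theorem is invoked repeatedly inside a loop
of four reduction steps. A second reduction then treats the projective elements,
and a theorem on generators of the integral group is used to pass to
$\SL_6(\Z)$.

We use none of these results. We choose three coordinates, the \emph{pivots}, and
successively make each as small as the orbit allows. A minimal pivot divides the
entries in its row in \emph{every} competing element, and all the divisibilities
above are read off from this. There is no loop, and degenerate elements need no
separate reduction. All that we quote are standard algebraic identities of
composition algebras and of the Freudenthal construction.

Several ingredients are borrowed. Choosing a minimal pivot is the textbook idea
behind the Smith normal form of an integer matrix. Playing the components
$\alpha$ and $B$ against each other is the first reduction step of
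\cite[\S4.2]{kr}, and the move (\ref{move}), which we derive again, is from
\cite[\S3.3]{kr}. The invariant $\chi$ of Subsection \ref{ss:proj} was introduced
by A.~Sen \cite{sen} to count dyons in string theory. A divisibility like
$a_2\mid\beta,a_3$ also occurs in the representatives that he uses for a smaller
group \cite[(9)]{sen}. The quadratic invariant of Subsection \ref{ss:unique} is a
form of the invariant $d_2$ of \cite[\S4.5]{kr}.

The classification of all orbits appears to be new. The non-projective orbits of
rank $3$ and $4$ were left open in \cite[\S4.5]{kr}, and the problem is raised
again for $E_7(\Z)$ in \cite{bddr,bddfmr}.

\subsection{Organization of the paper}

Sections \ref{s:jordan} and \ref{s:fc} recall the Jordan algebras, the module and
the group. The proof of Theorem \ref{thm:main} occupies Subsections
\ref{ss:red}--\ref{ss:main}. Subsection \ref{ss:unique} proves the uniqueness of
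the normal form and is not used elsewhere.

\subsection{Notation and conventions}

All modules are free $\Z$-modules of finite rank, and we drop the subscript $\Z$
from them. For a vector $v$ we write $\gcd(v)\ge0$ for the greatest common divisor
of its coordinates. The relation $d\mid v$ means that $v$ is $d$ times an integral
vector, so $0\mid v$ means $v=0$.

A \emph{fundamental discriminant} is a squarefree integer $\equiv1\pmod4$ (we
allow $1$), or $4k$ with $k$ squarefree and $k\equiv2,3\pmod 4$. Such an integer is
nonzero, and it is not of the form $f^2n'$ with $f>1$ and $n'\equiv0,1\pmod4$.

\section{Cubic Jordan algebras over the integers}\label{s:jordan}

\subsection{Split composition rings}

Let $\cC$ be one of the split composition rings
${\mathbb B}\subset{\mathbb H}\subset{\mathbb O}$. Here ${\mathbb H}=M_2(\Z)$ with
norm $\nn=\det$, the ring ${\mathbb B}$ consists of the diagonal matrices, and
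${\mathbb O}={\mathbb H}\oplus{\mathbb H}v$ is the Cayley--Dickson double, with
$\nn(a+bv)=\det a+\det b$. Write $\bar z$ for the conjugate of $z$, and put
$$
\tc(z)=z+\bar z,\qquad \langle z,w\rangle=\tc(z\bar w)=\nn(z+w)-\nn(z)-\nn(w).
$$
The norm is multiplicative, and $\tc(zwu)$ is independent of bracketing and of
cyclic permutations \cite[Ch.~1]{sv}.

We take the matrix entries as coordinates on $\cC$. Then $\nn$ is a sum of signed
products of two coordinates, each coordinate occurring exactly once. Call $c$
\emph{null} if $\nn(c)=0$. We use splitness through two evident facts.
\begin{itemize}
\item[(C1)] Every coordinate function on $\cC$ is $\langle c,\cdot\rangle$ for a
null $c$ (a basis vector, up to sign).
\item[(C2)] The identity $1=\diag(1,0)+\diag(0,1)$ is a sum of two null elements.
\end{itemize}

\subsection{Hermitian matrices}

Let $\J$ be the module of Hermitian $3\times3$ matrices $A=(a_{ij})$ over $\cC$,
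so that $a_{ii}\in\Z$ and $a_{ji}=\bar a_{ij}$. The matrix units are $E_{ij}$, and
$E_i=E_{ii}$. The cubic norm, the trace form and the adjoint are
\begin{gather*}
N(A)=a_{11}a_{22}a_{33}-a_{11}\nn(a_{23})-a_{22}\nn(a_{31})-a_{33}\nn(a_{12})
+\tc(a_{12}a_{23}a_{31}),\\
(A,B)=\sum_i a_{ii}b_{ii}+\sum_{i<j}\langle a_{ij},b_{ij}\rangle,\\
(A^\#)_{ii}=a_{jj}a_{kk}-\nn(a_{jk}),\qquad
(A^\#)_{ij}=a_{ik}a_{kj}-a_{kk}a_{ij},
\end{gather*}
where $\{i,j,k\}=\{1,2,3\}$. One has $N(A+C)=N(A)+(A^\#,C)+(A,C^\#)+N(C)$. Put
$A\times C=(A+C)^\#-A^\#-C^\#$. These formulas and (C1) give the following.
\begin{itemize}
\item[(J1)] Every coordinate function on $\J$ is $(\cdot,C)$ for some $C$ with
$C^\#=0$ and $N(C)=0$, namely $C=E_i$ or $C=cE_{ij}+\bar cE_{ji}$ with $c$ null.
In particular the trace form is unimodular.
\item[(J2)] The $(i,i)$ and $(i,j)$ entries of $A\times E_k$ are $a_{jj}$ and
$-a_{ij}$, and its $k$th row is zero.
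\end{itemize}

For $c\in\cC$ let $s_{ij}(c)$ add $c$ times row $j$ to row $i$, and perform the
conjugate operation on columns. Explicitly,
\begin{equation}\label{row}
a_{ii}\mapsto a_{ii}+\langle c,a_{ij}\rangle+\nn(c)a_{jj},\qquad
a_{ij}\mapsto a_{ij}+ca_{jj},\qquad a_{ik}\mapsto a_{ik}+ca_{jk},
\end{equation}
and the entries outside row and column $i$ are unchanged. The inverse is
$s_{ij}(-c)$. This operation preserves $N$, because it fixes $a_{jj}$ and each of
the three bracketed expressions in the polynomial identity
$$
a_{jj}N(A)=\bigl(a_{ii}a_{jj}-\nn(a_{ij})\bigr)\bigl(a_{jj}a_{kk}-\nn(a_{jk})\bigr)
-\nn\bigl(a_{jj}a_{ik}-a_{ij}a_{jk}\bigr).
$$

\section{The integral Freudenthal construction}\label{s:fc}

Let $\M=\Z\oplus\Z\oplus\J\oplus\J$. For $x=(\alpha,\beta,A,B)$ and
$y=(\gamma,\delta,C,D)$ put
\begin{align}
\{x,y\}&=\alpha\delta-\beta\gamma+(A,D)-(B,C),\notag\\
q(x)&=\bigl((A,B)-\alpha\beta\bigr)^2
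+4\bigl(\alpha N(A)+\beta N(B)-(A^\#,B^\#)\bigr).\label{q}
\end{align}
The form $q$ is the \emph{norm}; it is denoted by $q'$ in \cite{kr}. Let $\Inv$ be
the group of automorphisms of $\M$ preserving both forms. By the classical
identities of Freudenthal \cite{fr} (see \cite{br}), it contains the maps
\begin{align*}
\phi(C)x&=\bigl(\alpha+(B,C)+(A,C^\#)+\beta N(C),\ \ \beta,\ \ A+\beta C,\ \
B+A\times C+\beta C^\#\bigr),\\
\psi(D)x&=\bigl(\alpha,\ \ \beta+(A,D)+(B,D^\#)+\alpha N(D),\ \
A+B\times D+\alpha D^\#,\ \ B+\alpha D\bigr),\\
T(s)x&=\bigl(\alpha,\ \ \beta,\ \ sA,\ \ (s^*)^{-1}B\bigr).
\end{align*}
Here $C,D\in\J$, the map $s$ is any automorphism of the module $\J$ preserving
$N$, and $s^*$ is its adjoint for the trace form. Moreover $\phi$ and $\psi$ are
homomorphisms from the additive group of $\J$. We write
$T_{ij}(c)=T(s_{ij}(c))$, and let $\Gamma$ be the group generated by all
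$\phi(C)$, $\psi(D)$ and $T_{ij}(c)$.

For $\cC={\mathbb H}$ and $\mathbb O$, the pair $(\Inv,\M)$ is by definition the
second and the third pair of Theorem \ref{thm:main}, as in \cite{kr}. The first
pair arises from $\cC={\mathbb B}$ by the following identification, also taken
from \cite{kr}.

\begin{example}\label{ex:sl6}{\rm
Let $\cC={\mathbb B}$. Taking the first component of each entry identifies $\J$
with $M_3(\Z)$, so that $N$ is the determinant, $A^\#$ is the adjugate, and
$(A,B)={\rm tr}(AB)$. Let $e_1,e_2,e_3,f_1,f_2,f_3$ be the basis of $\Z^6$, and put
$e_j^*=e_{j+1}\wedge e_{j+2}$ and $f_j^*=f_{j+1}\wedge f_{j+2}$, with indices
modulo $3$. Identify $(\alpha,\beta,A,B)$ with
$$
\alpha\,e_1\wedge e_2\wedge e_3+\beta\,f_1\wedge f_2\wedge f_3
+\sum a_{ij}\,e_i\wedge f_j^*+\sum b_{ij}\,f_i\wedge e_j^*\ \in\ \wedge^3\Z^6 .
$$
Both $\psi(D)$ and $\left(\begin{smallmatrix}I&0\\D&I\end{smallmatrix}\right)$ send
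$(1,0,0,0)$ to $(1,N(D),D^\#,D)$. These vectors span $\M\otimes\Q$, and both maps
are homomorphisms in $D$, so they coincide. Symmetrically,
$\phi(C)=\left(\begin{smallmatrix}I&C\\0&I\end{smallmatrix}\right)$. These block
matrices generate $\SL_6(\Z)$, which therefore lies in $\Inv$. Finally, for
$c=\diag(c',c'')$ the map $T_{ij}(c)$ is
$(A,B)\mapsto(PAQ^{-1},QBP^{-1})$ with $P=I+c'E_{ij}$ and $Q=I-c''E_{ji}$. This is
the action of $\diag(P,Q)\in\SL_6(\Z)$.\hfill$\square$}
\end{example}

Thus $\Gamma\subset G_\Z\subset\Inv$ in all three cases. This is all we need to
know about $G_\Z$.

\section{Integral orbits}

\subsection{Reduction in the module $\M$}\label{ss:red}

We call the first entry of a pair $(a,v)\in\Z\times\Z^m$, $m\ge1$, its
\emph{pivot}.

\begin{lemma}[\sc Pivot Lemma]\label{lem:pivot}
Let $S\subset\Z\times\Z^m$ be a nonempty set such that, for every $(a,v)\in S$,
\begin{itemize}
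\item[\rm(P1)] $(a,v+aw)\in S$ for all $w\in\Z^m$;
\item[\rm(P2)] $a+rv_l$ occurs as a pivot in $S$, for every $r\in\Z$ and every
coordinate $v_l$ of $v$.
\end{itemize}
Let $d$ be the least positive pivot in $S$, or $d=0$ if there is none. Then
$(d,0)\in S$, and $d\mid v$ whenever $(d,v)\in S$.
\end{lemma}

\pf If no pivot is positive, then $v=0$ throughout $S$ by (P2), and so
$S=\{(0,0)\}$ by (P1). Otherwise let $(d,v)\in S$. By (P1) we have $(d,v')\in S$,
where $v'\equiv v\pmod d$ and $0\le v'_l<d$ for all $l$. By (P2) each $d-v'_l$ is a
positive pivot. Hence $v'=0$.
\ep

\begin{defn}{\rm
An element $\bigl(a_0,\beta,\diag(a_1,a_2,a_3),0\bigr)$ of $\M$ is \emph{normal}
if
$$
a_0>0,\qquad a_1,a_2\ge0,\qquad a_0\mid a_1\mid a_2\mid a_3,\qquad a_2\mid\beta,
$$
and $0\le\beta<2a_1a_2/a_0$ in case $a_2\ne0$.}
\end{defn}

\begin{theorem}\label{thm:normal}
Every nonzero $\Gamma$-orbit $X_0\subset\M$ contains a normal element.
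\end{theorem}

\pf We construct nonempty sets $X_0\supset X_1\supset X_2\supset X_3$, using
$\alpha$, $a_{11}$ and $a_{22}$ as pivots.

\medskip
{\bf Step 1.} {\em The pivot $\alpha$.}
Consider the pairs $(\alpha,B)$ of all elements of $X_0$. They satisfy (P1) by
means of $\psi(D)$, and (P2) by means of $\phi(rC)$ with $C$ as in (J1). Let $a_0$
be the number $d$ of Lemma \ref{lem:pivot}, and let $X_1$ be the nonempty set of
elements $(a_0,\beta,A,0)$ of $X_0$.

For $x\in X_1$, the element $\phi(E_k)x$ has the pair $(a_0,A\times E_k)$. By the
lemma $a_0\mid A\times E_k$ for $k=1,2,3$, and (J2) gives
\begin{equation}\label{div0}
a_0\mid A\quad\mbox{throughout } X_1 .
\end{equation}
Also $a_0>0$. Otherwise $x=(0,\beta,0,0)$ with $\beta\ne0$, and one of
$\phi(\pm I)x$ would have a positive pivot.

\medskip
{\bf Step 2.} {\em The pivot $a_{ii}$, first for $i=1$ and then for $i=2$.}
On $X_i$ we have $B=0$, and the rows of $A$ above the $i$th vanish off the
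diagonal. Hence $X_i$ is stable under $T_{ij}(c)$ and $T_{ji}(c)$ for $j>i$.
Consider the pairs $\bigl(a_{ii},(a_{ij})_{j>i}\bigr)$ of all elements of $X_i$. By
(\ref{row}) they satisfy (P1) by means of $T_{ji}(c)$, and (P2) by means of
$T_{ij}(rc)$ with $c$ as in (C1). Let $a_i$ be the number $d$ of Lemma
\ref{lem:pivot}, and let $X_{i+1}$ be the nonempty set of elements of $X_i$ with
the pair $(a_i,0)$.

For $x\in X_{i+1}$, $j>i$ and $c$ null, the element $T_{ij}(c)x\in X_i$ has the
pair $\bigl(a_i,(ca_{jk})_{k>i}\bigr)$. By the lemma $a_i\mid ca_{jk}$, and (C2)
gives
\begin{equation}\label{div1}
a_i\mid a_{jk}\quad\mbox{for all } j,k>i,\quad\mbox{throughout } X_{i+1}.
\end{equation}

\medskip
{\bf Step 3.} {\em The entry $\beta$.}
The set $X_3$ consists of all elements of the orbit of the form
$x=(a_0,\beta,A,0)$ with $A=\diag(a_1,a_2,a)$, where only $\beta$ and $a$ vary. By
(\ref{div0}) and (\ref{div1}), each of them satisfies $a_0\mid a_1\mid a_2\mid a$.
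Put $h=a_1a_2/a_0$, which is a multiple of $a_2$. For $r\in\Z$ let
$D=-r\,\diag(a_2/a_0,\,a_1/a_0,\,0)$. Then
$$
\phi(rE_3)x=(a_0,\ \beta,\ A+r\beta E_3,\ -a_0D).
$$
Since $(A,D)=-2rh$, $N(D)=0$, $D\times D=2D^\#$ and $a_0D^\#=r^2hE_3$, we obtain
\begin{equation}\label{move}
\psi(D)\phi(rE_3)x=
\bigl(a_0,\ \ \beta-2rh,\ \ \diag(a_1,\,a_2,\,a+r\beta-r^2h),\ \ 0\bigr).
\end{equation}
This element lies in $X_3$ again. Taking $r=1$ we get $a_2\mid a+\beta-h$, so
$a_2\mid\beta$ throughout $X_3$. If $a_2=0$, then $x$ is normal. If $a_2\ne0$, then
$h>0$, and (\ref{move}) is normal for a suitable $r$.
\ep

\subsection{Projective elements}\label{ss:proj}

We use the definition of \cite[\S4.3]{kr}. Its three conditions say that the three
binary quadratic forms of the corresponding Bhargava cube are primitive.

\begin{defn}\label{def:proj}{\rm
An element of $\M$ is \emph{projective} if its $\Inv$-orbit contains an element
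$\bigl(\alpha,\beta,\diag(m_1,m_2,m_3),0\bigr)$ in which $\alpha>0$ divides $\beta$
and all $m_i$, and
\begin{equation}\label{proj}
\gcd(\alpha m_i,\ \alpha\beta,\ m_jm_k)=1\qquad\mbox{for }\{i,j,k\}=\{1,2,3\}.
\end{equation}}
\end{defn}

By (\ref{q}) the differential $dq_x$ takes even values on $\M$, and
$\{\cdot,\cdot\}$ is unimodular. So we may define $x^\flat\in\M$ and
$\chi(x)\in\Z$ by
$$
2\{x^\flat,y\}=dq_x(y)\quad\mbox{for all }y\in\M,\qquad
\chi(x)=\gcd(x\wedge x^\flat).
$$
For $g\in\Inv$ we have $(gx)^\flat=gx^\flat$, and therefore $\chi(gx)=\chi(x)$.

\begin{lemma}\label{lem:chi}
If $x$ is normal, then $\chi(x)=2a_0^2a_1a_2$. If $x$ is projective, then
$\chi(x)=2$.
\end{lemma}

\pf Let $x=(\alpha,\beta,A,0)$, where $\alpha>0$ divides $\beta$ and $A$.
Differentiating (\ref{q}) in the direction $y=(\gamma,\delta,C,D)$ gives
$$
\{x^\flat,y\}=\alpha\beta\bigl(\alpha\delta+\beta\gamma-(A,D)\bigr)
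+2\gamma N(A)+2\alpha(A^\#,C),
$$
that is,
\begin{equation}\label{flat}
x^\flat=\alpha\beta\,x-2z,\qquad
z=\bigl(0,\ \alpha\beta^2+N(A),\ \alpha\beta A,\ \alpha A^\#\bigr).
\end{equation}
The coordinates of $x\wedge z$ include those of $\alpha z$, and all of them are
multiples of $\alpha\gcd(z)$. Hence $\chi(x)=2\alpha\gcd(z)$.

If $x$ is normal, then $\gcd(\alpha A^\#)=a_0a_1a_2$, and this number divides the
other components of $z$. This proves the first assertion.

For the second we may take $x$ as in Definition \ref{def:proj}. Then $\alpha=1$ by
(\ref{proj}). A prime dividing $z$ divides $A^\#$, hence two of the $m_i$, hence
$N(A)$, and hence $\beta$. This contradicts (\ref{proj}), so $\gcd(z)=1$.
\ep

\subsection{The classification of the projective orbits}\label{ss:main}

\begin{theorem}\label{thm:main}
Let $(G_\Z,\M)$ be any of the three pairs of Section \ref{s:fc}.
\begin{itemize}
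\item[\rm(i)] Every value of $q$ is $\equiv0$ or $1\pmod4$.
\item[\rm(ii)] For each integer $n\equiv0$ or $1\pmod 4$, the projective elements
of norm $n$ form a single $G_\Z$-orbit.
\item[\rm(iii)] If $n$ is a fundamental discriminant, all elements of norm $n$
are projective, and so they form a single $G_\Z$-orbit.
\end{itemize}
\end{theorem}

\pf {\bf(i)} By (\ref{q}), $q(x)$ is a square modulo $4$.

\smallskip
{\bf(ii)} Write $n=4k+\varepsilon$ with $\varepsilon\in\{0,1\}$. The only normal
element of norm $n$ with $a_0=a_1=a_2=1$ is
$$
x_n=\bigl(1,\ \varepsilon,\ \diag(1,1,k),\ 0\bigr).
$$
It satisfies (\ref{proj}), so its orbit consists of projective elements.
Conversely, let $x$ be projective of norm $n$. By Theorem \ref{thm:normal} its
$\Gamma$-orbit contains a normal element, and $a_0^2a_1a_2=1$ by Lemma
\ref{lem:chi}. So this element is $x_n$.

\smallskip
{\bf(iii)} Let $q(x)=n$, and take a normal element in the $\Gamma$-orbit of $x$.
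Here $a_2\ne0$, since otherwise $\beta=a_3=0$ and $n=0$. Thus
$$
n=a_0^2\beta^2+4a_0a_1a_2a_3
=(a_0a_2)^2\left(\Bigl(\frac{\beta}{a_2}\Bigr)^2
+4\,\frac{a_1}{a_0}\,\frac{a_3}{a_2}\right),
$$
and the three fractions are integers. As $n$ is fundamental, $a_0a_2=1$. Then
$a_1=1$ as well, and the normal element is $x_n$.
\ep

\begin{rem}{\rm
The proof of (ii) shows that $x$ is projective if and only if $\chi(x)=2$. The
test of \cite[\S4.3]{kr} uses $\gcd(x^\flat)$ instead, and is inconclusive when
that number equals $2$.}
\end{rem}

\subsection{Invariant factors and the remaining orbits}\label{ss:unique}

\begin{theorem}\label{thm:unique}
Distinct normal elements lie in distinct $\Inv$-orbits. Hence the groups
$\Gamma$, $G_\Z$ and $\Inv$ have the same orbits in $\M$, and each nonzero orbit
contains exactly one normal element.
\end{theorem}

\pf We show that a normal element $x=(a_0,\beta,A,0)$ is determined by its
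$\Inv$-orbit. First, $a_0=\gcd(x)$. Since $x/a_0$ is again normal, we may assume
that $a_0=1$.

By Lemma \ref{lem:chi} the orbit determines $a_1a_2$. By (\ref{flat}) we have
$x^\flat\equiv\beta x\pmod{\chi(x)}$, and this congruence then holds with the same
$\beta$ throughout the orbit. As $x$ is primitive, the orbit determines $\beta$
modulo $2a_1a_2$, and so it determines $\beta$.

To find $a_1$, write the coefficient of $r^2$ in $q(x+ry)$ as
$\{x,y\}^2+2R_x(y)$. For $y=(\gamma,\delta,C,D)$, expanding (\ref{q}) gives
$$
R_x(y)=\beta\bigl(3\gamma\delta-(C,D)\bigr)
+2\bigl((A,C^\#)-\delta(A,D)+\gamma(A^\#,C)-(A^\#,D^\#)\bigr).
$$
The greatest common divisor $d$ of the values of $R_x$ depends only on the orbit.
All these values are multiples of $\gcd(\beta,2a_1)$, and
$$
R_x(0,0,E_1,E_1)=-\beta,\qquad R_x(0,0,E_2+E_3,0)=2a_1 .
$$
So $d=\gcd(\beta,2a_1)$, which is $a_1$ or $2a_1$.

If $a_1a_2=0$, then $a_2=a_3=\beta=0$ and $a_1=d/2$, and we are done. Let
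$a_1a_2\ne0$, and suppose that the orbit contains a second normal element, with
entries $a_1',a_2'$ and, say, $a_1'>a_1$. Then $d=a_1'=2a_1$, and $a_2=2a_2'$. It
follows that $2a_1'\mid a_2\mid\beta$, so $d=\gcd(\beta,2a_1')=2a_1'$, a
contradiction. Hence the orbit determines $a_1$, then $a_2$, and finally $a_3$,
because $q(x)=\beta^2+4a_1a_2a_3$.

The last assertion now follows from Theorem \ref{thm:normal}.
\ep

\end{document}
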